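\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\XX}{\mathcal{X}}

\title[Continued fractions of products of powers]{Lower bounds for the length of the continued fractions of powers and products of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $a>b>1$ be coprime integers, and let $\ell(\alpha)$ denote the length of the continued fraction of a rational number $\alpha$. Pourchet proved that $\ell((a/b)^n)\to\infty$, and Corvaja and Zannier raised the problem of finding an explicit lower bound. We give such a bound for almost all $n$: among any $N$ consecutive exponents, all but at most $5N^{5/6}$ satisfy $\ell((a/b)^n)\geq (\log N)/(500\log ab)$. For multiplicative groups of rank at least $2$ we prove that the length usually grows like a power. For instance, for every $\varepsilon>0$ there is $\delta>0$ such that for large $N$ we have $\ell(a^m/b^n)>N^{\delta}$ for all but at most $\varepsilon N^2$ pairs of positive integers $m,n\leq N$.
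\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $a>b>1$ be coprime integers, and denote by $\ell(\alpha)$ the length of the continued fraction of a rational number $\alpha$. Up to a bounded error, $\ell(p/q)$ is the number of steps that Euclid's algorithm takes on $p$ and $q$.

Mend\`es France \cite{mf73} asked whether
\begin{equation}\label{eq:1.1}
\ell\big((a/b)^n\big)\to\infty\ \ \text{as } n\to\infty .
\end{equation}
This was proved by Pourchet; see \cite{vdp} for an account. By Ridout's theorem \cite{ridout}, the partial quotients of $(a/b)^n$ after the integer part are of size $e^{o(n)}$, and \eqref{eq:1.1} follows. One expects much more, namely that the length is asymptotic to $12\pi^{-2}(\log 2)(\log b)\,n$; see \cite{mf93}. Corvaja and Zannier \cite{cz} extended \eqref{eq:1.1} to quotients of power sums. In Final Remark (a) of their paper they raise the problem of proving an explicit lower bound for the length. They observe that even in Pourchet's case this seems to be related to an explicit version of Ridout's theorem, which is not available. Bugeaud and Han \cite{bh} review the few known results, and prove a strong bound for a different sequence, built from the Thue--Morse product. We know of no published rate of growth in \eqref{eq:1.1}.

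In this paper we solve this problem for powers and products of powers, for almost all exponents. We first show (Theorem \ref{thm:2.1}) that
\begin{equation}\label{eq:1.2}
\ell\big((a/b)^n\big)\geq \frac{\log N}{500\log ab}
\end{equation}
for all $n\leq N$, with at most $5N^{5/6}$ exceptions.

Our main result (Theorem \ref{thm:2.2}) is that the logarithm can be replaced by a power as soon as two exponents vary independently. Let $\gamma_1,\ldots,\gamma_r$ be multiplicatively independent positive rationals, with $r\geq 2$. Consider the numbers $\gamma_1^{x_1}\cdots\gamma_r^{x_r}$ with $|x_i|\leq N$ that are neither integers nor inverses of integers. We prove that, uniformly in $L\geq 2$, only
\begin{equation}\label{eq:1.3}
O\big(N^{r-c/\log L}\big)
\end{equation}
of them have length at most $L$, where $c>0$. Thus the proportion with length at most $N^{\delta}$ is $O(e^{-c/\delta})$. The length is always $O(N)$, so this lower bound has the right shape, apart from the value of the exponent.

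The proofs do not bound individual partial quotients. Instead, we follow each convergent while the exponents vary. It then sweeps out a convex polytope in $\Rr^{r+1}$, which we call a window, and different windows are disjoint. The faces belonging to the first and the last convergent are not parallel, and this forces small windows to appear between them at every scale. This gives \eqref{eq:1.2}. For $r\geq 2$ we deduce from the Subspace Theorem that such pairs of non-parallel faces multiply when the scale decreases. This gives \eqref{eq:1.3}.

Some of these ideas have precedents. The windows are analogues of the square blocks of the Pad\'e table, and we have taken the name from the theory of number walls \cite{anl}. Polytopes attached to short vectors along diagonal orbits of lattices were used by Shapira \cite{shapira}. That a packing by homothetic polygons may be forced to contain many small pieces goes back to Eggleston \cite{eggleston}. Our application of the Subspace Theorem is of the kind used by Evertse \cite{evertse} to rule out cancellation in sums of $S$-units.

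The bound \eqref{eq:1.2} is elementary and completely explicit, whereas our proof does not allow us to compute the constants in \eqref{eq:1.3}. We do not obtain an explicit bound valid for every $n$, nor a power of $n$ in the case $r=1$. These questions remain open.

The precise statements are given in Section \ref{sec2}. Section \ref{sec3} develops the properties of windows, and Sections \ref{sec4} and \ref{sec5} contain the proofs of the two theorems.

\section{Notation and results}\label{sec2}

Every $\alpha\in\Qq$ has a unique continued fraction expansion $[a_0;a_1,\ldots,a_k]$ with $a_k\geq 2$ if $k\geq 1$. We put $\ell(\alpha):=k$. For $\alpha>1$ we have $\ell(1/\alpha)=\ell(\alpha)+1$.

\begin{theorem}\label{thm:2.1}
Let $a>b>1$ be coprime integers, and let $M\geq 0$, $N\geq 1$ be integers. Then
\[
\ell\big((a/b)^n\big)\geq\frac{\log N}{500\log ab}
\]
for all integers $n$ with $M<n\leq M+N$, with at most $5N^{5/6}$ exceptions.
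\end{theorem}

Let $\Gamma$ be a finitely generated group of positive rationals of rank $r\geq 1$, with a fixed basis $\gamma_1,\ldots,\gamma_r$. Dependence of a constant on $\Gamma$ includes dependence on this basis. For $x=(x_1,\ldots,x_r)\in\Rr^r$ put
\[
\gamma^x:=\gamma_1^{x_1}\cdots\gamma_r^{x_r},\qquad |x|:=\max_i|x_i| .
\]
Denote by $|\cdot|_p$ the $p$-adic absolute value with $|p|_p=p^{-1}$, and by $S$ the finite set of primes $p$ such that $|\gamma_i|_p\neq 1$ for some $i$.

For a positive rational $\xi$, let $\cA_{\Gamma,\xi}(N,L)$ be the set of $x\in\Zz^r$ such that $|x|\leq N$, $\ell(\xi\gamma^x)\leq L$, and
\begin{equation}\label{eq:2.1}
\text{there are $p,p'\in S$ with $|\xi\gamma^x|_p<1<|\xi\gamma^x|_{p'}$.}
\end{equation}
For $\xi=1$, condition \eqref{eq:2.1} only excludes the integers and their inverses, which have length at most $1$.

\begin{theorem}\label{thm:2.2}
Let $\Gamma$ be a finitely generated group of positive rationals of rank $r\geq 2$. There are $C,c>0$, depending only on $\Gamma$, such that for every positive rational $\xi$ and all $N\geq 1$, $L\geq 2$,
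\[
\#\cA_{\Gamma,\xi}(N,L)\leq C\,N^{r-c/\log L}.
\]
\end{theorem}

Taking $\gamma_1=a$, $\gamma_2=1/b$, $\xi=1$ and $L=N^{\delta}$, we obtain the following.

\begin{corollary}\label{cor:2.3}
Let $a,b>1$ be coprime integers. There are $C,c>0$, depending only on $a,b$, such that for all $\delta>0$ and $N\geq 2^{1/\delta}$ we have
\[
\ell(a^m/b^n)>N^{\delta}
\]
for all pairs of positive integers $m,n\leq N$, with at most $Ce^{-c/\delta}N^2$ exceptions.
\end{corollary}

In particular, the mean and the median of $\ell(a^m/b^n)$ over $m,n\leq N$ exceed a fixed positive power of $N$ for large $N$. Further, for any positive function $\delta(N)$ tending to $0$, all but $o(N^2)$ of these pairs satisfy $\ell(a^m/b^n)>N^{\delta(N)}$.

\section{Auxiliary results}\label{sec3}

Unless stated otherwise, constants implied by $\ll$, $\gg$ and $O$ depend only on $\Gamma$. We write $\mu$ for Lebesgue measure in any dimension. Distances are taken in the maximum norm, cubes have sides parallel to the axes, and $B(z,d)$ is the closed cube with centre $z$ and side $2d$.

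We use the Hardy--Littlewood maximal inequality in the following form. If $E$ is measurable, then the centres of the cubes $B$ with $\mu(E\cap B)>\kappa\mu(B)$ form a set of measure $\ll\mu(E)/\kappa$. Our only Diophantine tool is the $p$-adic Subspace Theorem of Schmidt and Schlickewei; see \cite[Chapter V, \S 1]{schmidt}.

\begin{lemma}\label{lem:3.1}
Let $k\geq 2$ and $\delta>0$. For $v\in S\cup\{\infty\}$, let $L_{1v},\ldots,L_{kv}$ be linearly independent linear forms in $k$ variables with rational coefficients. Then the non-zero solutions $y\in\Zz^k$ of
\[
\prod_{v\in S\cup\{\infty\}}\prod_{i=1}^k|L_{iv}(y)|_v\leq|y|^{-\delta}
\]
lie in finitely many proper linear subspaces of $\Qq^k$.
\end{lemma}

We now introduce the windows. For each prime $p$ define the linear form
\[
\lambda_p(x):=\sum_{i=1}^r x_i\log|\gamma_i|_p\ \ (x\in\Rr^r).
\]
It is non-zero precisely for $p\in S$, its kernel is a rational subspace, and $\log\gamma^x=-\sum_{p}\lambda_p(x)$. By unique factorization, for any choice of signs,
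\begin{equation}\label{eq:3.1}
\sum_{p\in S}\pm\lambda_p(v)\neq 0\ \ \text{for } v\in\Zz^r\setminus\{0\}.
\end{equation}
If $r\geq 2$, the kernel of each $\lambda_{p}$ contains a non-zero integer vector. Hence in this case
\begin{equation}\label{eq:3.2}
\text{$\textstyle\sum_{p\in S}\pm\lambda_p$ and $\lambda_{p_0}$ are linearly independent, for each $p_0\in S$.}
\end{equation}
Fix $\Lambda\geq 1$ with $\sum_p|\lambda_p(x)|\leq\Lambda|x|$ for all $x$, and fix $\mathbf e\in\Zz^r$ with $\lambda_p(\mathbf e)\neq 0$ for all $p\in S$. Then $|\lambda_p(\mathbf e)|\geq\log 2$ for $p\in S$.

Let $\omega$ be a positive irrational number. None of our constants will depend on $\omega$. For $\rho\in\Qq$ and $x\in\Rr^r$ put
\begin{align*}
&q_\rho(x):=\prod_{p}\max\big(1,|\rho|_pe^{\lambda_p(x)}\big),\qquad t_\rho:=-\log|\omega-\rho|,\\
&f_\rho(x):=t_\rho-\log\big(2\gamma^xq_\rho(x)^2\big),
\end{align*}
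where the product is over all primes. If $x\in\Zz^r$, then $q=q_\rho(x)$ is the denominator of $\rho\gamma^x$, and
\begin{equation}\label{eq:3.3}
f_\rho(x)=-\log\big(2q^2\,|\omega\gamma^x-\rho\gamma^x|\big).
\end{equation}
There are constants $c_\rho$ such that for all real $x$,
\[
f_\rho(x)=c_\rho-\sum_{p\in S}\big|\lambda_p(x)+\log|\rho|_p\big|\ \ (\rho\neq 0),\qquad
f_0(x)=c_0+\sum_{p\in S}\lambda_p(x).
\]
So $f_\rho$ is concave, piecewise affine and $\Lambda$-Lipschitz.

The \emph{creases} of $\rho\neq 0$ are the hyperplanes $\lambda_p(x)+\log|\rho|_p=0$ ($p\in S$). For $x$ off the creases, the \emph{sign vector} of $\rho$ at $x$ is $\sigma=(\sigma_p)_{p\in S}$, where $\sigma_p$ is the sign of $\lambda_p(x)+\log|\rho|_p$. The number $0$ has no creases, and its sign vector is $(-1,\ldots,-1)$. In both cases the linear part of $f_\rho$ near $x$ is $-\sum_p\sigma_p\lambda_p$. We call the unordered pair $\{\sigma,-\sigma\}$ the \emph{type} of $\rho$ at $x$.

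The \emph{window} of $\rho$ is the open convex set, possibly empty,
\[
W_\rho:=\{(x,t)\in\Rr^r\times\Rr:\ |t-t_\rho|<f_\rho(x)\},
\]
and its \emph{size} is $m_\rho:=\sup f_\rho$. We think of the $t$-direction as vertical. For $\rho\neq\rho'$ define the gap function
\[
g_{\rho\rho'}(x):=|t_\rho-t_{\rho'}|-f_\rho(x)-f_{\rho'}(x).
\]

\begin{lemma}\label{lem:3.2}
Let $\rho\neq\rho'$ be rationals with $t_\rho\leq t_{\rho'}$.

(i) Put $D_{\rho\rho'}(x):=|\rho-\rho'|\gamma^xq_\rho(x)q_{\rho'}(x)$. This is a positive integer for $x\in\Zz^r$, and
\[
g_{\rho\rho'}(x)\geq 2\log D_{\rho\rho'}(x)\geq 0\ \ \text{for } x\in\Rr^r.
\]
In particular, the windows are pairwise disjoint.

(ii) Let $\WW$ be a finite set of rationals $\beta$ with $t_\rho<t_\beta<t_{\rho'}$. Then
\[
G_{\WW}:=g_{\rho\rho'}-2\sum_{\beta\in\WW}f_\beta
\]
is convex and non-negative. If $\rho$ and $\rho'$ have different types at each point of the segment from $x-h\mathbf e$ to $x+h\mathbf e$, where $h>0$, then $G_{\WW}\geq 2h\log 2$ at one of its end points.
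\end{lemma}

\begin{proof}
(i) The integrality is clear. We have
\begin{equation}\label{eq:3.4}
g_{\rho\rho'}(x)=2\log\big(2|\omega-\rho|\gamma^xq_\rho(x)q_{\rho'}(x)\big)
\end{equation}
and $|\rho-\rho'|\leq 2|\omega-\rho|$, which gives the first inequality. By the product formula, $D_{\rho\rho'}(x)$ is the product over all primes $p$ of
\[
D_p(x):=\frac{\max(1,|\rho|_pe^{\lambda_p(x)})\max(1,|\rho'|_pe^{\lambda_p(x)})}{|\rho-\rho'|_pe^{\lambda_p(x)}},
\]
and $D_p(x)\geq 1$ by the ultrametric inequality.

(ii) Arrange $\WW\cup\{\rho,\rho'\}$ by increasing value of $t$. Then $G_\WW$ is the sum of the gap functions of consecutive elements, so it is convex and non-negative. Choose a point $x+u\mathbf e$, with $|u|$ small, off the creases of all these rationals. At this point two consecutive elements have different types. Their sign vectors are not opposite, so they agree at some $p\in S$. For these two elements, $\log D_p$ is convex and non-negative, and its derivative at $x+u\mathbf e$ in the direction $\mathbf e$ is $\pm\lambda_p(\mathbf e)$. Hence $\log D_p\geq(h-|u|)\log 2$ at an end point. Now use $G_\WW\geq 2\log D_p$ and let $u\to 0$.
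\end{proof}

The next lemma links windows to continued fractions.

\begin{lemma}\label{lem:3.3}
Let $\xi$ be a positive rational, and let $x\in\Zz^r$ satisfy $\omega\gamma^x<1$ and $f_\xi(x)>0$. Then there are rationals $0=\rho_0,\rho_1,\ldots,\rho_K=\xi$ with $K\leq\ell(\xi\gamma^x)+1$ and
\[
t_{\rho_{i-1}}<t_{\rho_{i}},\quad g_{\rho_{i-1}\rho_{i}}(x)\leq 2\log 2\ \ \text{for } i=1,\ldots,K.
\]
They include every $\beta\in\Qq$ with $t_0<t_\beta<t_\xi$ and $f_\beta(x)>0$.
\end{lemma}

\begin{proof}
Let $\rho_i\gamma^x=p_i/q_i$ ($i\geq 0$) be the convergents of $\omega\gamma^x$. Then $\rho_0=0$ and the $t_{\rho_i}$ increase. By \eqref{eq:3.3} and Legendre's theorem, every $\beta$ with $f_\beta(x)>0$ is among the $\rho_i$. In particular $\xi=\rho_K$ for some $K$. The two continued fraction expansions of $\xi\gamma^x$ have lengths $\ell(\xi\gamma^x)$ and $\ell(\xi\gamma^x)+1$, which gives the bound for $K$. The bound for the gaps follows from \eqref{eq:3.4} and $|\omega\gamma^x-p_{i-1}/q_{i-1}|<1/(q_{i-1}q_i)$.
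\end{proof}

Lemmas \ref{lem:3.2} and \ref{lem:3.3} suffice for Theorem \ref{thm:2.1}. \emph{In the rest of this section we assume $r\geq 2$.}

For $z=(x,t)\in W_\rho$ put $w(z):=f_\rho(x)$. If moreover $x$ is off the creases of $\rho$, the \emph{type of $z$} is the type of $\rho$ at $x$. If $z$ lies in no window, put $w(z):=0$.

\begin{lemma}\label{lem:3.4}
(i) Let $\rho\neq 0$ and $m:=m_\rho>0$. Then $W_\rho$ has diameter $\ll m$. For every type, the points of $W_\rho$ that are not of this type form a set of measure $\gg m^{r+1}$.

(ii) Let $\rho\in\Qq$, $z\in W_\rho$ and $0<d\leq m_\rho$. Then $\mu(W_\rho\cap B(z,d))\gg d^{r+1}$.
\end{lemma}

\begin{proof}
(i) The forms $\lambda_p$ have no common non-trivial zero, so $f_\rho$ attains its maximum at some point $x_\rho$. Let $S'$ be the set of $p\in S$ whose crease passes through $x_\rho$. Then $f_\rho(x_\rho+v)\leq m-\phi(v)$, with equality for small $v$, where
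\[
\phi(v)=\sum_{p\in S'}|\lambda_p(v)|+\sum_{p\in S\setminus S'}\sigma_p\lambda_p(v)
\]
for suitable signs $\sigma_p$. Thus $\phi\geq 0$. The hyperplanes $\lambda_p=0$ cut $\Rr^r$ into cones, each generated by finitely many non-zero integer vectors. The function $\phi$ is linear on each cone, and positive at the generators by \eqref{eq:3.1}. There are only finitely many possibilities for $\phi$, so $\phi(v)\gg|v|$. This bounds the diameter.

Given a type $\{\sigma,-\sigma\}$, choose a real vector $v$ with $|v|=1$ and $\sum_p\sigma_p\lambda_p(v)=0$. On each line with direction $v$ that meets $B(x_\rho,m/4\Lambda)$, the function $f_\rho$ falls from at least $3m/4$ to $m/2$. Its derivative along the line is bounded by $\Lambda$, and vanishes where the type is $\{\sigma,-\sigma\}$. So the set of $x$ where $f_\rho(x)\geq m/2$ and the type is different has measure $\gg m^r$. This proves (i).

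(ii) For $\rho\neq 0$, apply to $W_\rho$ a homothety with centre $z$ whose ratio is a small constant times $d/m_\rho$, and use (i). The window $W_0$ is a translate of a fixed open convex cone, so for $\rho=0$ the assertion is clear.
\end{proof}

We now come to the arithmetic step. It says that near its rim, a large window cannot be touched almost everywhere by other windows, both from above and from below.

Suppose that for $\nu=1,2,\ldots$ we are given an irrational $\omega_\nu>0$, a rational $\rho_\nu$, a point $x^*_\nu\in\Rr^r$ and a number $s_\nu$, with $s_\nu\to\infty$. We drop the index $\nu$, and all limits refer to $\nu\to\infty$. Let $V$ be a fixed cube centred at $0$ and $\sigma$ a fixed sign vector. Put $\psi_p:=-\sigma_p\lambda_p$. Assume that $\rho$ has sign vector $\sigma$ throughout $x^*+sV$, and that
\[
s^{-1}f_\rho(x^*+sx)\to f(x):=\sum_{p\in S}\psi_p(x)\ \ \text{for } x\in V.
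\]
A \emph{pair of neighbours} is a sequence of pairs of rationals $(\rho^-,\rho^+)$ for which the limits
\[
\tau^-:=\lim (t_\rho-t_{\rho^-})/s,\qquad \tau^+:=\lim (t_{\rho^+}-t_\rho)/s
\]
exist in $(0,\infty]$. It is \emph{tight} at $x\in V$ if $0<f(x)<\min(\tau^-,\tau^+)$ and both $g_{\rho^-\rho}$ and $g_{\rho\rho^+}$ are $o(s)$ at $x^*+sx$.

\begin{lemma}\label{lem:3.5}
There is no countable family of pairs of neighbours such that at almost every $x\in V$ with $f(x)>0$ some member of the family is tight.
\end{lemma}

\begin{proof}
Assume there is such a family. Let $\varepsilon>0$ be small, and put $V_\varepsilon:=\{x\in V:\ 0<f(x)<\varepsilon\}$. We keep only the pairs that are tight at some point of $V_\varepsilon$.

For $x\in V$, let $\hat x$ be an integer point of $x^*+sV$ within distance $1$ of $x^*+sx$, and put $u(x):=\gamma^{\hat x}q_\rho(\hat x)^2$. The rational number $u(x)/u(0)$ is composed of primes from $S$. Since the sign vector of $\rho$ is constant on $x^*+sV$,
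\begin{equation}\label{eq:3.5}
\log|u(x)/u(0)|_p=s\psi_p(x)+O(1)\ \ \text{for } p\in S.
\end{equation}
Put $\eta:=1/\big(u(0)(\omega-\rho)\big)$. Then $|\eta|=2e^{f_\rho(\hat 0)}=e^{o(s)}$. To a pair of neighbours we attach
\[
Y:=\frac1{u(0)}\Big(\frac1{\rho^+-\rho}-\frac1{\rho^--\rho}\Big)\in\Qq^*,\qquad \tau:=\min(\varepsilon,\tau^-,\tau^+).
\]
For large $\nu$ we have $|\rho^+-\rho|\geq\frac12e^{-t_\rho}$ and $|\rho^--\rho|\geq\frac12e^{-t_{\rho^-}}$. Hence
\begin{equation}\label{eq:3.6}
|Y-\eta|\leq 2|\eta|\big(e^{t_\rho-t_{\rho^+}}+e^{t_{\rho^-}-t_\rho}\big)\leq e^{-s\tau+o(s)},\qquad |Y|\leq e^{o(s)}.
\end{equation}

Let the pair be tight at $x\in V_\varepsilon$. From the definitions,
\[
Y=\pm\frac{u(x)}{u(0)}\cdot\frac{D_{\rho^-\rho^+}(\hat x)}{D_{\rho^-\rho}(\hat x)\,D_{\rho\rho^+}(\hat x)} .
\]
By Lemma \ref{lem:3.2}(i), the last fraction is a quotient of integers with denominator $e^{o(s)}$. So the part prime to $S$ of the denominator of $Y$ is $e^{o(s)}$, and by \eqref{eq:3.5} we have $\log|Y|_p\leq s\psi_p(x)+o(s)$ for $p\in S$. On the other hand, the product formula and \eqref{eq:3.6} give $\sum_{p\in S}\log|Y|_p\geq-o(s)$. After passing to a diagonal subsequence, the limits $y_p:=\lim s^{-1}\log|Y|_p$ ($p\in S$) therefore exist and are finite for every pair in the family, and $\sum_py_p\geq 0$. Put $\delta:=\tau-\sum_py_p$. At each $x\in V_\varepsilon$ where the pair is tight,
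\begin{equation}\label{eq:3.7}
0\leq\psi_{p}(x)-y_{p}\leq f(x)-\sum_{p'\in S}y_{p'}<\delta\leq\varepsilon\ \ \text{for } p\in S.
\end{equation}

Fix $p_0\in S$. By \eqref{eq:3.2}, the forms $f$ and $\psi_{p_0}$ are linearly independent. So for any $y\in\Rr$ and $\delta>0$, the set of $x\in V_\varepsilon$ with $y\leq\psi_{p_0}(x)\leq y+\delta$ has measure $\ll\varepsilon\delta$, while $\mu(V_\varepsilon)\gg\varepsilon$. Here the constants depend also on $V$, but not on $\varepsilon$. For each value $y$ taken by $y_{p_0}$, let $\delta(y)$ be the supremum of $\delta$ over the pairs with $y_{p_0}=y$. By our assumption and \eqref{eq:3.7}, we have $\sum_y\delta(y)\gg 1$. If $\varepsilon$ is small enough, we can thus select finitely many pairs, with data $Y_i,\tau_i,y_{ip},\delta_i$ ($i=1,\ldots,k$), such that
\[
y_{1p_0},\ldots,y_{kp_0}\ \text{are distinct},\qquad \delta_1+\cdots+\delta_k>\varepsilon .
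\]
Then $k\geq 2$, and we may assume $\tau_1=\max_i\tau_i$. By \eqref{eq:3.6},
\[
|Y_1|\prod_{i=2}^k|Y_i-Y_1|\cdot\prod_{p\in S}\prod_{i=1}^k|Y_i|_p
\leq\exp\big(s(\tau_1-\delta_1-\cdots-\delta_k)+o(s)\big),
\]
and the coefficient of $s$ is negative. Multiply $(Y_1,\ldots,Y_k)$ by its least common denominator. This changes the left-hand side by a factor $e^{o(s)}$ and produces an integer vector of norm at most $e^{Cs}$, with $C$ independent of $\nu$. By Lemma \ref{lem:3.1}, a fixed non-trivial relation $b_1Y_1+\cdots+b_kY_k=0$ with rational coefficients holds for infinitely many $\nu$. But the $y_{ip_0}$ are distinct, so for large $\nu$ one term has larger $p_0$-adic absolute value than all the others. This is a contradiction.
\end{proof}

A \emph{chain of length $j$ over $x$} is a sequence of $j+1$ points on the vertical line $\{x\}\times\Rr$, listed from bottom to top, such that each point has a type and consecutive points have different types.

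\begin{lemma}\label{lem:3.6}
There are $A\geq 3$, $\kappa_0>0$ and $w_0\geq 1$, depending only on $\Gamma$, with the following property. Let $z\in\Rr^{r+1}$ satisfy $w(z)\geq w_0$, and put $B:=B(z,Aw(z))$. Let $E\subseteq B$ be a measurable set with $\mu(E)\leq\kappa_0\mu(B)$ that contains all $z'\in B$ with $w(z')<w_0$. Then $B\setminus E$ contains a chain of length $2$.
\end{lemma}

\begin{proof}
Choose $A\geq 3$ so that each of the forms $\sum_{p\in S}\pm\lambda_p$ takes a value $<-1$ on $B(0,A-1)$. With this $A$ we prove the lemma for chains of length $j$, first for $j=1$ and then for $j=2$.

Suppose it is false. Then there is a sequence of counterexamples $\omega_\nu,z_\nu,E_\nu$ with $\kappa_0=2^{-\nu}$ and $w_0=\nu$. After adding a null set, we may assume that $E_\nu$ is a Borel set containing all points of the cube that have no type. We translate $z_\nu$ to the origin and divide all lengths by $s_\nu:=w(z_\nu)\geq\nu$, including the values of $f_\rho$, $m_\rho$ and $w$. The cube becomes $B=B(0,A)$.

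\emph{Step 1: passing to the limit.}
By Lemma \ref{lem:3.4}(ii) and disjointness, for each $\varepsilon>0$ the number of windows of size $\geq\varepsilon$ that meet $B$ is bounded independently of $\nu$. List the windows meeting $B$ by decreasing size. Passing to a diagonal subsequence, we may assume that the size of the $i$-th window (taken to be $0$ if there is none) tends to a limit $m_i\in[0,\infty]$. We retain only the indices with $m_i>0$.

The $i$-th window is the set where the function $f_\rho(x)-|t-t_\rho|$ is positive. These functions are uniformly Lipschitz, at most $1$ at the origin, and positive somewhere on $B$. So we may assume that for each $i$ they converge locally uniformly to a function $F_i$. We may also assume that $t_\rho$ tends to a limit $t_i\in[-\infty,\infty]$, and that each crease converges or moves off to infinity.

The \emph{limit windows} $W^i:=\{F_i>0\}$ are disjoint. Almost every point of $W^i$ lies in the $i$-th window for large $\nu$, with a type independent of $\nu$; we call this its type. Almost every point outside $W^i$ is outside the $i$-th window for large $\nu$. Hence Lemma \ref{lem:3.4}(i) holds for $W^i$ whenever $m_i<\infty$. For each $\varepsilon>0$, only finitely many $m_i$ exceed $\varepsilon$.

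The window containing the origin has size at least $1$, so we may assume that it has a fixed index. Its limit has the form $W=\{|t-t^*|<f(x)\}$ with $f(0)=1$ and $|t^*|\leq 1$. By concavity and the choice of $A$, the function $f$ is negative somewhere on $B(0,A-1)$. By \eqref{eq:3.2}, the set $\{f=0\}$ meets each limiting crease in dimension at most $r-2$. So there is a small cube $V\subset(-A,A)^r$, centred at a zero of $f$, that avoids the limiting creases of $W$ and on which $f<1$. Put
\[
V^+:=\{x\in V:\ f(x)>0\},\qquad \Omega:=V^+\times(-A,A).
\]

\emph{Step 2: the limit windows cover almost all of $\Omega$.}
It suffices to show that the points of $\Omega$ that lie in no window of size $>\varepsilon$ have measure $O(\varepsilon)+o(1)$ as $\nu\to\infty$. Points that lie in no window at all belong to $E_\nu$ and may be ignored.

Let $j=1$. On each vertical line, the type is constant on $B\setminus E_\nu$. For all $x\in V^+$ outside a set of measure $o(1)$, the line over $x$ contains a point of $B\setminus E_\nu$ in the window containing the origin. So all of $\Omega$, apart from a set of measure $o(1)$, has a single type. By Lemma \ref{lem:3.4}(i), the windows contained in $\Omega$ have total measure $o(1)$. Any other window of size $\leq\varepsilon$ that meets $\Omega$ lies within $O(\varepsilon)$ of the boundary of $\Omega$. This proves the claim.

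Let $j=2$. On each vertical line, the type changes at most once on $B\setminus E_\nu$. So there is a measurable function $h_\nu$ such that every chain $(x,t'),(x,t'')$ in $B\setminus E_\nu$ has $t'\leq h_\nu(x)\leq t''$. The set
\[
E'_\nu:=E_\nu\cup\{(x,t)\in B:\ |t-h_\nu(x)|\leq 2A\varepsilon\}
\]
has measure $O(\varepsilon)+o(1)$. Let $z'\in B\setminus E_\nu$ be a point with $w(z')\leq\varepsilon$, at distance at least $A\varepsilon$ from the boundary of $B$. Then $B(z',Aw(z'))\setminus E'_\nu$ contains no chain of length $1$. By the case $j=1$, for large $\nu$ the set $E_\nu'$ has density $\gg 1$ in this cube. By the maximal inequality, such points $z'$ have measure $\ll\mu(E'_\nu)$. This again proves the claim.

\emph{Step 3: almost every point of the two faces of $W$ over $V^+$ lies on the boundary of another limit window.}
We treat the upper face $t=b(x):=t^*+f(x)$; the lower face is handled in the same way. Almost every point belongs to only finitely many $E_\nu$. So, after removal of a null set, the limiting type changes at most once on each vertical line in $\Omega$. Hence $V^+$ is, up to a null set, the union of the countably many sets
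\[
V_{T,k}:=\{x\in V^+:\ (x,t)\text{ has type $T$ for almost all } t\in(b(x),b(x)+1/k)\}.
\]
Let $x$ be an interior point of $V^+$ and a Lebesgue density point of $V_{T,k}$, and put $z':=(x,b(x))$. Then, as $d\to 0$,
\begin{equation}\label{eq:3.8}
\mu\big(\{\text{points of $B(z',d)\setminus W$ not of type $T$}\}\big)=o(d^{r+1}).
\end{equation}
Suppose $z'$ is not in the closure of any limit window other than $W$. Let $d'$ be the maximum of $d$ and the sizes $m_i$ of the limit windows other than $W$ that meet $B(z',d)$. Then $d'\to 0$ as $d\to 0$. These windows lie in $B(z',O(d'))$. Their total measure is $\gg d'^{\,r+1}$, by Step 2 if $d'=d$, and by Lemma \ref{lem:3.4}(i) otherwise. By the same lemma, a proportion $\gg1$ of each of them is not of type $T$. This contradicts \eqref{eq:3.8}.

\emph{Step 4: conclusion.}
By Step 3, for almost every $x\in V^+$ there is a limit window $W^i\neq W$ with $F_i(x,b(x))=0$. Since $b$ is affine and non-constant on $V$, we have $b(x)\neq t_i$ for all $i$ outside a null set of $x$. If $t_i<b(x)$, then $F_i$ is positive just below $(x,b(x))$, so $W^i$ meets $W$, which is impossible. Hence $t_i-t^*>f(x)$. The equation $F_i(x,b(x))=0$ now says that the rescaled gap function of the two windows tends to $0$ at $x$. The same holds for the lower face. So at almost every $x\in V^+$, one of countably many pairs of neighbours is tight. After moving the centre of $V$ to the origin, this contradicts Lemma \ref{lem:3.5}.
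\end{proof}

\begin{corollary}\label{cor:3.7}
There is $\kappa\in(0,1)$, depending only on $\Gamma$, with the following property. Let $z,B,E$ be as in Lemma \ref{lem:3.6}, with $\mu(E)\leq\kappa\mu(B)$. Then the projection of $B$ to $\Rr^r$ has a subset of relative measure at least $\kappa$, over each point $x'$ of which there is a chain of length $2$ in $B\setminus E$ whose points $z'$ satisfy
\begin{equation}\label{eq:3.9}
\operatorname{dist}\big(x',\text{creases of the window containing }z'\big)\geq\kappa\min(w(z),w(z')).
\end{equation}
\end{corollary}

\begin{proof}
We first show that the points $z'\in B$ that lie in a window and violate \eqref{eq:3.9} have measure $\ll\kappa\mu(B)$. By Lemma \ref{lem:3.4}(ii), only $O(1)$ windows of size $>w(z)$ meet $B$, and each contributes $\ll\kappa\mu(B)$. By Lemma \ref{lem:3.4}(i), a window $W_\rho$ of size $\leq w(z)$ that meets $B$ lies in $B(z,O(w(z)))$ and contributes $\ll\kappa m_\rho^{r+1}\ll\kappa\mu(W_\rho)$. Summing gives the claim.

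We may assume that $E$ is a Borel set. Add to $E$ the points just considered, and then all vertical segments of $B$ that still contain a chain of length $2$ outside the enlarged set. If the corollary fails, the resulting set has measure $\ll\kappa\mu(B)$. For small $\kappa$ this contradicts Lemma \ref{lem:3.6}.
\end{proof}

\section{Proof of Theorem \ref{thm:2.1}}\label{sec4}

We use the notation of Section \ref{sec3} with $r=1$, $\gamma_1=b/a$, $\mathbf e=1$ and $\Lambda=\log ab\geq\log 6$. Let $k$ be the integer with $N\leq 6^k<6N$, and put $I_0:=[M+1,M+1+6^k)$. Choose $\omega$ so close to $1$ that $\omega\gamma^x<1$ and $f_1(x)>0$ on $I_0$. For $x>0$, the sign vector of the number $1$ has entries $+1$ at the primes dividing $a$ and $-1$ at those dividing $b$. So $0$ and $1$ have different types on $I_0$.

Divide $I_0$ repeatedly into six equal half-open intervals. Let $I$ be one of the intervals that occur, of length $s=6^j$ with $1\leq j\leq k$. Let $\WW$ be the set of $\beta\in\Qq$ with $t_0<t_\beta<t_1$ and $f_\beta>0$ throughout $I$. It is finite by Lemma \ref{lem:3.3}. Apply Lemma \ref{lem:3.2}(ii) with $\rho=0$, $\rho'=1$ and $h=s/12$. It shows that the set of $x\in I$ with $G_\WW(x)<(s\log 2)/6$ is an interval of length at most $s/6$. Hence
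\begin{equation}\label{eq:4.1}
G_\WW\geq (s\log 2)/6
\end{equation}
on at least four of the six subintervals of $I$. Select four such subintervals, and call $j$ \emph{good} for the integers lying in them.

Let $n\in I_0$ be an integer, and let $J(n)$ be the number of $j$ that are good for $n$. Let $\rho_0,\ldots,\rho_K$ be given by Lemma \ref{lem:3.3} with $\xi=1$ and $x=n$. Suppose $j$ is good for $n$, and let $I,s,\WW$ be as above, with $n\in I$. Then $\WW\subseteq\{\rho_1,\ldots,\rho_{K-1}\}$, and so
\[
G_\WW(n)=\sum_{i=1}^Kg_{\rho_{i-1}\rho_i}(n)+2\sum_{0<i<K,\ \rho_i\notin\WW}f_{\rho_i}(n).
\]
Each function $f_{\rho_i}$ in the last sum is $\leq 0$ somewhere on $I$, so $f_{\rho_i}(n)\leq\Lambda s$. With \eqref{eq:4.1} we get
\[
\frac{\log 2}{6}\leq\frac{2K\log 2}{6^j}+2\sum_{\substack{0<i<K\\ 0<f_{\rho_i}(n)\leq 6^j\Lambda}}\frac{f_{\rho_i}(n)}{6^j}.
\]
Sum this over the good $j$. For fixed $i$, the terms $f_{\rho_i}(n)/6^j$ that occur add up to at most $6\Lambda/5$. Therefore
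\[
\frac{\log 2}{6}\,J(n)\leq\Big(\frac{2\log 2}{5}+\frac{12}{5}\Lambda\Big)K\leq 2.6\,\Lambda K.
\]
Further, $K\leq\ell((a/b)^n)+2\leq 3\ell((a/b)^n)$. So if $J(n)>k/4$, then
\[
\ell\big((a/b)^n\big)\geq\frac{\log 2}{6\cdot 4\cdot 7.8\log 6}\cdot\frac{\log N}{\Lambda}\geq\frac{\log N}{500\log ab}.
\]

It remains to count the $n$ with $J(n)\leq k/4$. At each subdivision four out of six intervals were selected, so
\[
\sum_{n\in I_0\cap\Zz}4^{-J(n)}=(2+4\cdot 4^{-1})^k=3^k .
\]
Hence the number of these $n$ is at most
\[
4^{k/4}3^k=(3\sqrt2)^k\leq 6^{5k/6}\leq(6N)^{5/6}\leq 5N^{5/6}.
\]
\qed

\section{Proof of Theorem \ref{thm:2.2}}\label{sec5}

Let $r\geq 2$, and let $A,w_0,\kappa$ be the constants from Lemma \ref{lem:3.6} and Corollary \ref{cor:3.7}. Cubes that occur in partitions are taken half-open.

Let $s_*\geq w_0$. We call a pair of rationals $(\rho,\rho')$ with $t_\rho<t_{\rho'}$ \emph{discordant} on a cube $Q\subset\Rr^r$ if
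\begin{itemize}
\item[-] $f_\rho\geq s_*$ and $f_{\rho'}\geq s_*$ on $Q$;
\item[-] no crease of $\rho$ or $\rho'$ meets $Q$;
\item[-] $\rho$ and $\rho'$ have different types on $Q$.
\end{itemize}
Such a pair is also discordant on every subcube of $Q$. For $x\in Q$ put
\[
Z_{\rho\rho'}(x):=\int_{t_\rho}^{t_{\rho'}}\frac{dt}{\max(w(x,t),s_*)} .
\]
The window of $\rho$ alone shows that $Z_{\rho\rho'}\geq 1$. Roughly speaking, $Z_{\rho\rho'}(x)$ counts the convergents between $\rho$ and $\rho'$ that can be told apart at resolution $s_*$.

\begin{lemma}\label{lem:5.1}
There are integers $R\geq 2$, $n_0\geq 4$ and a number $\theta>0$, depending only on $\Gamma$, with the following property. Let $s_*\geq w_0$, let $n\geq 0$ be an integer, and let $(\rho,\rho')$ be discordant on a cube $Q$ of side $R^ns_*$. Then
\[
\int_Q\log\min\big(Z_{\rho\rho'}(x),R^n\big)\,dx\geq\theta(n-n_0)\mu(Q).
\]
\end{lemma}

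\begin{proof}
The positive constants $c_1,c_2,\ldots$ and the implied constants below depend on $\Gamma$ but not on $R$. We take $R$ large, then $n_0$ large, and finally $\theta$ small. The proof is by induction on $n$. The case $n\leq n_0$ is trivial, so let $n>n_0$. We shall partition most of $Q$ into smaller cubes, in such a way that the number of discordant pairs on them makes up for the loss in size.

Put $Z:=Z_{\rho\rho'}$ and $s_i:=R^{n-i}s_*$ for $0\leq i\leq n$. The cubes of \emph{level} $i$ are those of the partition of $Q$ into cubes of side $s_i$. Let $Q'$ be the cube concentric with $Q$ of half the side. The functions $f_\rho,f_{\rho'}$ are affine and positive on $Q$, with non-zero linear parts from a fixed finite set. So they are $\gg s_0$ on $Q'$, and for large $R$,
\begin{equation}\label{eq:5.1}
f_\rho,f_{\rho'}\geq 2As_1\ \ \text{on } Q'.
\end{equation}

\emph{Step 1: locating the small windows.}
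For $x\in Q$ and $d>0$ put
\[
U(x,d):=\mu\big(\{t\in(t_\rho,t_{\rho'}):\ w(x,t)<d\}\big).
\]
Let $x\in Q'$ and $d\leq s_1$. Let $\WW$ be the set of $\beta$ with $t_\rho<t_\beta<t_{\rho'}$ and $f_\beta(x)\geq d$; it is finite since the windows are disjoint. On $B(x,d/2\Lambda)$ we have $f_\beta>0$ for $\beta\in\WW$, and $f_\beta<2d$ for all other $\beta$ with $t_\rho<t_\beta<t_{\rho'}$. On this cube, $G_\WW$ is the length of the part of $(t_\rho,t_{\rho'})$ not covered by the windows of $\WW\cup\{\rho,\rho'\}$. Hence
\begin{equation}\label{eq:5.2}
G_\WW(x)=U(x,d),\qquad G_\WW(x')\leq U(x',2d)\ \ \text{for } x'\in B(x,d/2\Lambda).
\end{equation}
Apply this at the centre of $Q$ with $d=s_1/2$. By Lemma \ref{lem:3.2}(ii), there is a point $x_1$ within $s_1$ of the centre such that $U(x_1,s_1)\geq c_1s_1$. Put
\[
h_i:=c_1s_1R^{-(i-1)/2}=c_1s_iR^{(i-1)/2},\qquad A_1:=2A+1 .
\]
Define $\HH_1:=\{x_1\}$ and, for $1\leq i\leq n-3$,
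\[
\HH_{i+1}:=\{x:\ \operatorname{dist}(x,\HH_i)\leq A_1s_i,\ \ U(x,s_{i+1})\geq h_{i+1}\}.
\]
For $1\leq i\leq n-2$, let $\NN_i$ be the union of the cubes of level $i$ that contain a point within $2A_1s_i$ of $\HH_i$. Put $\NN_0:=Q$. For large $R$, the sets $\HH_i$ and $\NN_i$ with $i\geq1$ lie in $Q'$, and
\begin{equation}\label{eq:5.3}
\text{every point within $As_i$ of $\NN_i$ lies in $\NN_{i-1}$.}
\end{equation}

Let $\PP_i\subseteq\NN_i$ be the set of $x$ within $s_i$ of $\HH_i$ for which $U(x,2s_i)\geq h_i$. For $x\in\HH_i$, use \eqref{eq:5.2} with $d=s_i$. By convexity, $G_\WW(x+v)+G_\WW(x-v)\geq 2h_i$. So $\PP_i$ contains at least half of $B(x,s_i/2\Lambda)$. Letting $x$ run through a maximal subset of $\HH_i$ with mutual distances $>s_i$, we obtain
\begin{equation}\label{eq:5.4}
\mu(\PP_i)\geq c_2\mu(\NN_i)\ \ \text{for } 1\leq i\leq n-2 .
\end{equation}
On $\PP_{n-2}$ we have $Z\geq h_{n-2}/(2s_{n-2})=\frac12c_1R^{(n-3)/2}$. For large $R$ and $n_0$ it follows that
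\begin{equation}\label{eq:5.5}
\int_{\NN_{n-2}}\log\min(Z,R^n)\,dx\geq c_2n\,\mu(\NN_{n-2}).
\end{equation}

\emph{Step 2: the partition.}
For $0\leq j\leq n-3$, divide $\NN_j\setminus\NN_{j+1}$ into cubes of level $j+3$. We call these cubes \emph{cells}; they partition $Q\setminus\NN_{n-2}$. For $x$ in a cell, let $k(x)$ be the level and $d(x)$ the side of this cell. Let $M(x)$ be the largest integer $M\leq R^{k(x)}$ such that there are $M$ pairs $(\beta,\beta')$, discordant on the cell, whose intervals $(t_\beta,t_{\beta'})$ are disjoint subsets of $(t_\rho,t_{\rho'})$. The pair $(\rho,\rho')$ shows that $M(x)\geq 1$.

With a constant $c_3\in(0,1]$ to be specified, put
\[
\XX_i:=\big\{x\in\NN_i\setminus\NN_{n-2}:\ M(x)\geq\max(2,c_3R^{(i-1)/2})\big\}.
\]
We claim that
\begin{equation}\label{eq:5.6}
\mu(\XX_i)+\mu(\NN_{n-2})\geq c_4\mu(\NN_i)\ \ \text{for } 1\leq i\leq n-3 .
\end{equation}

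\emph{Step 3: proof of \eqref{eq:5.6}.}
Fix $i$, put $\XX:=\XX_i\cup\NN_{n-2}$, and suppose that $\mu(\XX)<c_4\mu(\NN_i)$. Let $\II$ be the set of $(x,t)$ with
\[
\operatorname{dist}(x,\HH_i)\leq A_1s_i,\quad x\notin\NN_{n-2},\quad t_\rho<t<t_{\rho'},\quad w(x,t)<R^2d(x).
\]
Given such an $x$, let $k$ be the least integer $>i$ with $x\notin\HH_k$; then $k\leq n-2$. The point $x$ is within $A_1s_{k-1}$ of $\HH_{k-1}$. Hence $U(x,s_k)<h_k\leq h_{i+1}$. Also $x\in\NN_{k-1}$, so $R^2d(x)\leq s_k$. This shows that
\begin{equation}\label{eq:5.7}
\mu(\II)\leq h_{i+1}\mu(\NN_i)=R^{-1/2}h_i\mu(\NN_i).
\end{equation}

Let $\GG$ be the set of points $z=(x,t)\notin\II$ with
\[
x\in\PP_i\setminus\XX,\qquad t_\rho<t<t_{\rho'},\qquad w(z)<2s_i,
\]
such that $\XX$ has density $\leq\kappa/2$ in every cube centred at $x$, and $\II$ has density $\leq\kappa/2$ in every cube centred at $z$. By the maximal inequality, the conditions involving $\XX$ remove from $\PP_i$ a set of measure $\ll c_4\mu(\NN_i)$. Those involving $\II$ remove a set of points $z$ of measure $\ll\mu(\II)$. By \eqref{eq:5.4} and \eqref{eq:5.7}, for small $c_4$ and large $R$,
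\begin{equation}\label{eq:5.8}
\mu(\GG)\geq\tfrac14c_2h_i\mu(\NN_i).
\end{equation}

Let $z=(x,t)\in\GG$ and $B:=B(z,Aw(z))$. The projection $B'$ of $B$ to $\Rr^r$ lies within $A_1s_i$ of $\HH_i$, hence in $\NN_i$. By \eqref{eq:5.1}, the point $z$ is outside $W_\rho\cup W_{\rho'}$, and $B$ lies strictly between the heights $t_\rho$ and $t_{\rho'}$. Put $E:=B\cap(\II\cup(\XX\times\Rr))$. Then $\mu(E)\leq\kappa\mu(B)$, and
\begin{equation}\label{eq:5.9}
w(x',t')\geq R^2d(x')\geq w_0\ \ \text{for } (x',t')\in B\setminus E.
\end{equation}
This holds in particular at $z$. So Corollary \ref{cor:3.7} applies to $z,B,E$.

We next check that
\begin{equation}\label{eq:5.10}
d(x')\leq w(z)/R\ \ \text{for } x'\in B'\setminus\NN_{n-2}.
\end{equation}
Choose $j\geq 0$ with $s_{j+1}\leq w(z)<s_j$. If $j=0$, then \eqref{eq:5.10} follows from $d(x')\leq s_3$. Let $j\geq 1$. From $R^2d(x)\leq w(z)<s_j$ we get $x\in\NN_j$. By \eqref{eq:5.3} we have $x'\in\NN_{j-1}$, so $d(x')\leq s_{j+2}\leq w(z)/R$.

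Consider a chain over $x'\in B'$ as provided by Corollary \ref{cor:3.7}. Then $x'\notin\XX$. For large $R$, it follows from \eqref{eq:3.9}, \eqref{eq:5.9} and \eqref{eq:5.10} that the three windows containing the points of the chain have no crease meeting the cell of $x'$. On this cell their functions $f_\beta$ are at least $(R^2-\Lambda)d(x')\geq s_*$. So the chain yields two pairs that are discordant on the cell.

Now cut $\Rr^{r+1}$ into horizontal slabs of height $4As_i$. Retain either the even or the odd slabs, so that the retained slabs contain at least half of $\GG$. Cubes $B$ whose centres lie in different retained slabs have disjoint ranges of $t$. Let $\Sigma$ be a retained slab. The projection of $\GG\cap\Sigma$ has outer measure at least $\mu(\GG\cap\Sigma)/(4As_i)$, and it is covered by the cubes $B'$ with $z\in\GG\cap\Sigma$. By Vitali's covering lemma, some disjoint family of these cubes has total measure $\gg\mu(\GG\cap\Sigma)/s_i$. By Corollary \ref{cor:3.7}, the points $x'\in\NN_i\setminus\XX$ that carry a chain coming from $\Sigma$ therefore have measure $\gg\mu(\GG\cap\Sigma)/s_i$.

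Sum over $\Sigma$ and use \eqref{eq:5.8}. We find a point $x'\in\NN_i\setminus\XX$ that carries chains from $M'$ different retained slabs, where $M'\gg h_i/s_i$. We choose $c_3$ so that this bound gives $M'\geq c_3R^{(i-1)/2}$. These chains lie one above the other, so they yield $2M'\geq 2$ discordant pairs with disjoint intervals inside $(t_\rho,t_{\rho'})$. Hence $x'\in\XX_i$, a contradiction. This proves \eqref{eq:5.6}.

\emph{Step 4: the induction.}
Consider a cell of level $k$ on which $M(x)=M$. Let $Z_1,\ldots,Z_M$ be the functions attached to the $M$ pairs. Then $Z\geq Z_1+\cdots+Z_M$ on the cell. Since $M\leq R^k$,
\[
\min(Z,R^n)\geq\sum_{l=1}^M\min(Z_l,R^{n-k})\geq M\prod_{l=1}^M\min(Z_l,R^{n-k})^{1/M}.
\]
By the induction hypothesis, the mean of $\log\min(Z,R^n)$ over the cell is at least $\log M+\theta(n-k-n_0)$. Sum over the cells and add \eqref{eq:5.5}. If $\theta\leq c_2/2$, we obtain
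\begin{align}\label{eq:5.11}
&\int_Q\log\min(Z,R^n)\,dx-\theta(n-n_0)\mu(Q)\\
\notag
&\qquad\geq\int_{Q\setminus\NN_{n-2}}\big(\log M(x)-\theta k(x)\big)\,dx+\tfrac12c_2n\,\mu(\NN_{n-2}).
\end{align}
Put $\Delta:=\sum_{i=1}^{n-3}\mu(\NN_i)$. Since $\mu(\NN_1)\geq R^{-r}\mu(Q)$, we have
\[
\int_{Q\setminus\NN_{n-2}}k(x)\,dx\leq 3\mu(Q)+\Delta\leq(3R^r+1)\Delta .
\]
On $\XX_i$ we have $\log M(x)\geq c_5i$. So $\log M(x)$ is at least $c_5$ times the number of $i$ with $x\in\XX_i$. With \eqref{eq:5.6} this gives
\[
\int_{Q\setminus\NN_{n-2}}\log M(x)\,dx+\tfrac12c_2n\,\mu(\NN_{n-2})\geq c_4\min(c_5,c_2/2)\,\Delta .
\]
Hence the right-hand side of \eqref{eq:5.11} is non-negative if $\theta$ is small enough in terms of $\Gamma$ and $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2.2}]
Replacing $(\xi,x)$ by $(\xi^{-1},-x)$ changes the length by at most $1$. So it suffices to count the $x\in\cA_{\Gamma,\xi}(N,L)$ with $\xi\gamma^x<1$. Call these points \emph{exceptional}.

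Put $n:=\lceil C_1\log L\rceil$, where $C_1$ is a large constant depending only on $\Gamma$. In particular $n\geq 2n_0$. We may assume $N\geq w_0^2$. Let $k\geq 0$ be the largest integer with $w_0R^{nk}\leq N^{1/2}$. Then
\begin{equation}\label{eq:5.12}
k\geq\frac{\log N}{2n\log R}-O(1).
\end{equation}
Cover $[-N,N]^r$ by disjoint cubes of side $w_0R^{nk}$, of total measure $\ll N^r$. Discard the cubes that meet a crease of $\xi$ or contain a point with $|\log(\xi\gamma^x)|\leq 3N^{1/2}$. They lie within $O(N^{1/2})$ of $\#S+1$ hyperplanes, so they contain $O(N^{r-1/2})$ integer points. Discard also the cubes without exceptional points.

Choose $\omega$ so close to $\xi$ that $f_0\geq N^{1/2}$ and $f_\xi\geq N^{1/2}$ on all remaining cubes, and $t_0<t_\xi$. This is possible because $f_0(x)=-\log(2\omega\gamma^x)$, while $t_\xi\to\infty$ as $\omega\to\xi$. By \eqref{eq:2.1}, the sign vector of $\xi$ on a remaining cube has entries of both signs. So $(0,\xi)$ is discordant on these cubes for every $s_*$ with $w_0\leq s_*\leq N^{1/2}$.

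Let $Q$ be a subcube of a remaining cube, of side $R^ns_*$ with $s_*\geq w_0$. Let $x_0\in Q$ be exceptional, and let $x\in Q$ satisfy $|x-x_0|\leq s_*$. Lemma \ref{lem:3.3} at $x_0$ gives $\rho_0,\ldots,\rho_K$ with $K\leq L+1$ and
\[
g_{\rho_{i-1}\rho_i}(x)\leq 2\log 2+2\Lambda s_*\ \ \text{for } i=1,\ldots,K.
\]
Over $x$, each of the windows of $\rho_0,\ldots,\rho_K$ contributes at most $2$ to $Z_{0\xi}(x)$. The part of $(t_0,t_\xi)$ that they leave uncovered has length $O(Ks_*)$. Hence
\begin{equation}\label{eq:5.13}
Z_{0\xi}(x)\ll L .
\end{equation}
On the other hand, by Lemma \ref{lem:5.1} the function $\log\min(Z_{0\xi},R^n)$ has mean at least $\theta n/2$ on $Q$, and it is at most $n\log R$. So $Z_{0\xi}\geq e^{\theta n/4}$ on a subset of $Q$ of relative measure at least $\theta':=\theta/(4\log R)$. For large $C_1$ this inequality is incompatible with \eqref{eq:5.13}. Therefore, if $Q$ is divided into cubes of side $s_*$, a proportion at least $\theta'$ of them contain no exceptional point.

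Apply this successively with $s_*=w_0R^{n(k-1)},\ldots,w_0R^n,w_0$. The exceptional points in the remaining cubes are then covered by $\ll(1-\theta')^kN^r$ cubes of side $w_0$, each containing $O(1)$ integer points. By \eqref{eq:5.12}, the total number of exceptional points is
\[
\ll N^{r-1/2}+(1-\theta')^kN^r\ll N^{r-c/\log L},
\]
with $c>0$ depending only on $\Gamma$.
\end{proof}

\end{document}
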